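# Higher Order Spacing Ratios: Corrected Scaling Relation and Exact Symmetry Counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies of embedded and classical random matrix ensembles suggest that the $k$-th order spacing ratio follows a Wigner-like law $P_\alpha(r)$. The proposed index is $\alpha=(k+1)(k+2)/2-2$ for one orthogonal symmetry sector, and $\alpha=k=M$ for $M$ superposed sectors. We prove that in the random matrix limit both rules give the exact small-$r$ exponent, and that both fail for the distribution itself at large $k$. We derive the correct index in closed form. The corrected law is asymptotically exact, uniformly in the number, sizes and Dyson classes of the sectors. We also obtain the mean ratio through order $k^{-2}$, and two rules for counting sectors that do not depend on their sizes. Finally, we prove that two-body embedded ensembles can violate even the small-$r$ exponent. This happens already at $k=3$ for ten bosons in four orbitals.

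## I. Introduction

Random matrix theory describes the level fluctuations of chaotic quantum systems [1,2]. Ratios of spacings are a convenient test of this description because they need no unfolding [3,4]. Tekur, Bhosale and Santhanam [5] proposed that ratios of order $k$ follow the nearest neighbor formula with a modified index $\alpha$. Tekur and Santhanam [6] proposed that $M$ superposed spectra of the Gaussian orthogonal ensemble (GOE) are recognized by $\alpha=k=M$. Rao, Vyas and Chavda [7] tested both rules numerically for embedded ensembles of interacting fermions and bosons. They concluded that the scaling relation is universal, and attributed failures of the counting rule to finite size.

Analytical support for these rules is partial. For one sector there are surmise-type arguments [8], and Bhosale [9] derived the exponents at $r\to0$ and $r\to\infty$. For superposed spectra there is a theory for $k=1$ [10], and there are tables of fitted indices for larger $k$ [11]. Recently, N. Vyas, Tekur and Santhanam [12] used the indices $M$, $M+1$ and $M+3$ at $k=M$ for the three Dyson classes. They treated unequal blocks by an empirical choice of spectral window and left the analytical explanation open.

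More is known about the $k$-th *spacing* in a *single* sector. French, Mello and Pandey [13] argued that its variance is the number variance minus $1/6$, a relation revisited analytically in [14]. Nikeghbali [15] obtained precise asymptotics of counts and spacings for every Dyson index. Gaussian fluctuations of individual levels were proved in [16]. Shir, Martinez-Azcona and Chenu [17] corrected the surmise for the $k$-th spacing by matching its variance, and we borrow that idea for ratios.

Here we treat ratios in arbitrary superpositions. Two different indices are needed, one for the peak of the distribution and one for its tail, and we determine both. We also prove results for embedded ensembles of finite size.

Section II recalls the proposed scaling relations. Section III defines the ensembles and states the known facts we use. Section IV contains the theorems and proofs, and Section V concludes.

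## II. Higher order spacing ratios and the Wigner-like distribution

For ordered levels $e_n$, the non-overlapping ratio of order $k$ is
$$r^{(k)}_n=\frac{e_{n+2k}-e_{n+k}}{e_{n+k}-e_n}.\tag{1}$$
Its distribution $P^k(r)$ is compared with
$$P_\alpha(r)=C_\alpha\frac{(r+r^2)^\alpha}{(1+r+r^2)^{1+3\alpha/2}},\qquad\alpha\ge0.\tag{2}$$
For Dyson index $\beta\in\{1,2,4\}$, the proposed values [5–7,12] are
$$\alpha=k-1+\beta k(k+1)/2\quad\text{(one sector)},\tag{3}$$
$$\alpha=M-1+\beta\quad\text{($M$ sectors, $k=M$)}.\tag{4}$$

The index plays two roles in Eq. (2). First, it fixes the tail, since $\int_0^rP_\alpha\sim\text{const}\cdot r^{\alpha+1}$ as $r\to0$.

Second, it fixes the width. The density of $t=\ln r$ is proportional to
$$\frac{e^{-\alpha f(t)}}{1+2\cosh t},\qquad f(t)=\tfrac32\ln(1+2\cosh t)-\ln\cosh\tfrac t2 .$$
The function $f$ increases with $|t|$, and $f''(0)=3/4$. Laplace's method gives, as $\alpha\to\infty$,
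$$\sqrt{3\alpha/4}\,\ln r\Rightarrow Z,\qquad \langle r\rangle_\alpha=1+\frac{2}{3\alpha}+O(\alpha^{-2}).\tag{5}$$
Here $Z$ is a standard Gaussian variable and $\Rightarrow$ denotes convergence in law. The logarithm of the density of $t$ has second derivative $-(3\alpha/4+2/3)$ at the peak.

We write $\operatorname{dist}$ for the largest difference between two cumulative distribution functions. The letters $c$ and $C$ denote positive constants that may change from line to line.

## III. Embedded ensembles and superposed spectra

We consider three models.

1. **Embedded ensembles** [2,7]. For $m$ particles in $N$ single particle states, $H=h(1)+\lambda V(2)$. Here $h(1)=\sum_i\epsilon_in_i$, $\lambda\ne0$, and $V(2)$ is a GOE in the two-particle space. The model is called EGOE(1+2) for fermions and BEGOE(1+2) for bosons. With spin, $H$ splits into blocks. These blocks are correlated because they share $V(2)$.

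2. **Gaussian block ensembles.** Here $H=H_1\oplus\dots\oplus H_M$, where $H_j$ has $d_j$ levels and class $\beta_j$. Kramers pairs count once. The real parameters of all the blocks are jointly Gaussian, with arbitrary mean and arbitrary nonsingular covariance. Each embedded ensemble of [7] becomes an ensemble of this kind if an arbitrarily weak independent GOE matrix is added to each block.

3. **Superposed bulk spectra.** Let $\mathrm{Sine}_\beta$ be the stationary, unit density bulk limit of the Gaussian ensemble of class $\beta$. We superpose $M$ independent spectra $\mathrm{Sine}_{\beta_j}$, rescaled to densities $\mu_j>0$ with $\sum_j\mu_j=1$. This is the limit in which Eqs. (3) and (4) were expected to be universal.

In model 3, $\mathcal N(L)$ is the number of levels in $(0,L]$ and $\mathbb E$ is the ensemble average. The average over levels (the Palm average) is
$$\langle f\rangle=\ell^{-1}\,\mathbb E\sum_{0<e_n\le\ell}f_n ,\tag{6}$$
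which does not depend on $\ell>0$. The corresponding probability is $\mathbb P^0$. We put $s_\pm=|e_{n\pm k}-e_n|$, so that $r=s_+/s_-$ and $\langle s_\pm\rangle=k$. By reflection symmetry, $r$ and $1/r$ have the same law.

We use four known facts about a single $\mathrm{Sine}_\beta$ spectrum.

**(F1)** [1,18] Let $1>p_0>p_1>\dots>0$ be the eigenvalues of the sine kernel on $(-L/2,L/2)$. The eigenfunctions are alternately even and odd, so
$$\sum_np_n=L,\qquad\sum_n(-1)^np_n=a(L):=\mathrm{Si}(\pi L)/\pi.$$
Let $D_+(z)$ and $D_-(z)$ be the products of $1+p_n(z-1)$ over even and odd $n$ respectively. Then $G_\beta(z;L)=\mathbb E z^{\mathcal N(L)}$ satisfies
$$G_2(z;L)=D_+(z)D_-(z),\quad G_1(z;L)=\frac{D_+(z^2)+zD_-(z^2)}{1+z},\quad G_4(z;\tfrac L2)=\frac{D_+(z)+D_-(z)}2 .$$
The number variances are
$$\Sigma_2^2(L)=\frac{\ln(2\pi L)+\gamma+1-\cos2\pi L-\mathrm{Ci}(2\pi L)}{\pi^2}+L\,[1-2a(2L)],$$
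$$\Sigma_1^2(L)=2\Sigma_2^2(L)+a(L)^2-a(L),\qquad\Sigma_4^2(L)=\tfrac12\Sigma_2^2(2L)+\tfrac14a(2L)^2,$$
where $\gamma$ is Euler's constant. In particular,
$$\Sigma^2_\beta(L)=\frac{2}{\beta\pi^2}\ln L+\text{const}+O(1/L).\tag{7}$$

**(F2)** [19] Alternate levels of two superposed independent $\mathrm{Sine}_1$ spectra form $\mathrm{Sine}_2$. Alternate levels of one $\mathrm{Sine}_1$ spectrum form $\mathrm{Sine}_4$ at density $1/2$.

**(F3)** [20] For $\beta=2$ and $L\to\infty$, we have $\ln\mathbb Ee^{t(\mathcal N(L)-L)}=t^2\ln L/(2\pi^2)+O(1)$, uniformly for bounded real $t$. Also, the difference of the counts in two adjacent intervals of length $L$, divided by its standard deviation, converges in law to $Z$.

**(F4)** [21] The $n$-point correlation function divided by $\prod_{i<l}|x_i-x_l|^\beta$ tends to a positive constant as the $n$ points merge.

For the superposition, define
$$S(L)=\sum_j\Sigma^2_{\beta_j}(\mu_jL),\qquad v_\beta(L)=4\Sigma_\beta^2(L)-\Sigma_\beta^2(2L),\qquad V_k=\sum_jv_{\beta_j}(\mu_jk).\tag{8}$$
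Thus $S(L)$ is the variance of $\mathcal N(L)$. Likewise, $V_k$ is the variance of the count in $(0,k]$ minus the count in $(-k,0]$.

The functions $\Sigma^2_\beta$ and $v_\beta$ are continuous and positive. They behave as $L$ and $2L$ near zero, and grow logarithmically. Both therefore lie between $c\ln(1+L)$ and $C\ln(1+L)$. Hence, with absolute constants,
$$S(L)\le CL,\qquad S(k)\le CV_k,\qquad c\ln(1+k)\le V_k\le Ck.\tag{9}$$

## IV. Analytical results

We replace Eqs. (3) and (4) by the single formula
$$\boxed{\;\alpha_k^*=\frac{4k^2}{3\,(V_k-\frac12)}-\frac89\;}\tag{10}$$
Theorem 1 establishes its leading behavior, and Theorem 2 establishes the term $-1/2$. The term $-8/9$ is a convention that affects neither theorem. It makes the peak curvature $3\alpha/4+2/3$ equal to $k^2/(V_k-\frac12)$.

**Theorem 1 (corrected scaling relation).** *In model 3, let $k\to\infty$. The number of sectors, their classes and their weights may depend on $k$ in any way. Then*
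$$\frac{k\ln r}{\sqrt{V_k}}\Rightarrow Z .$$
*Consequently, $\operatorname{dist}(P^k,P_\alpha)\to0$ if and only if $\alpha/\alpha_k^*\to1$.*

**Theorem 2 (mean ratio).** *For any fixed superposition in model 3, as $k\to\infty$,*
$$A_k:=2k^2\big(\langle r\rangle-1\big)=V_k-\tfrac12+O\big((\ln k)^{-3/10}\big).\tag{11}$$

Both proofs use the following estimates for one sector. Estimates of this type also appear in [15]. We give a short derivation for the classical cases.

**Lemma.** *Let $\psi_\beta(t;L)=\ln\mathbb Ee^{t(\mathcal N(L)-L)}$ for $\mathrm{Sine}_\beta$. There is $t_0>0$ such that $\psi_\beta$ is analytic on the complex disc $|t|\le t_0$ and the following hold.*

*(i) On this disc, $|\psi_\beta|\le C\,\Sigma_\beta^2(L)\,|t|^2$ for all $L>0$.*

*(ii) On this disc, $|\psi_\beta-\Sigma_\beta^2(L)t^2/2|\le C(\ln L)^{1/10}|t|^3$ for $L\ge2$.*

*(iii) For $L\ge2$, $\int_{t_0\le|\omega|\le\pi}|G_\beta(e^{i\omega};L)|\,d\omega\le C/\ln L$.*

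*Proof.* For $|w-1|\le1/2$ put
$$\rho(w)=\ln\frac{D_+(w)}{D_-(w)}=\sum_{n\text{ even}}\int_{p_{n+1}}^{p_n}\frac{(w-1)\,dp}{1+p(w-1)} .$$
The intervals of integration are disjoint, so
$$|\rho(w)|\le2\min(1,L)|w-1|,\qquad\rho(w)=a(L)(w-1)+O(|w-1|^2).\tag{12}$$

(i) On a small fixed disc, $\ln[1+p(e^t-1)]-pt$ vanishes at $p=0$ and $p=1$ and has bounded derivatives in $p$. It is therefore $O(p(1-p))$. Since $\sum_np_n(1-p_n)=\Sigma_2^2$, summation gives $|\psi_2|\le C\Sigma_2^2$. By (F1),
$$\psi_1(t;L)=\tfrac12\psi_2(2t;L)+\ln\frac{\cosh[(\rho(e^{2t})-t)/2]}{\cosh(t/2)},$$
$$\psi_4(t;\tfrac L2)=\tfrac12\psi_2(t;L)+\ln\cosh\frac{\rho(e^t)}2 .$$
By Eq. (12), both logarithms are analytic and $O(\min(1,L))$ on a fixed disc. Hence $|\psi_\beta|\le C\Sigma^2_\beta$ there. Since $\psi_\beta$ has a double zero at $t=0$, the Schwarz lemma gives (i).

(ii) The function $g=\psi_\beta-\Sigma^2_\beta t^2/2$ is $O(\ln L)$ on this disc. By (F3), Eq. (7) and the two identities above, it is $O(1)$ on the real diameter. The two-constants theorem on each half disc gives $|g(t)|\le C(\ln L)^{\theta(t)}$, where $\theta(t)$ is the harmonic measure of the semicircle seen from $t$. On a smaller disc, $\theta\le1/10$. Since $g$ vanishes to third order at $0$, the Schwarz lemma gives (ii).

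(iii) We have $|1+p(e^{i\omega}-1)|^2=1-2p(1-p)(1-\cos\omega)$. The sums of $p_n(1-p_n)$ over even and odd $n$ differ by at most $1/2$, the total variation of $p(1-p)$ on $[0,1]$. Thus
$$|D_\pm(e^{i\omega})|\le C\exp[-\tfrac12\Sigma_2^2(L)(1-\cos\omega)].$$
This settles $\beta=2,4$, and also $\beta=1$ away from $\omega=\pm\pi$. For $z=-e^{i\eta}$ with $\eta$ small, Eq. (12) and $a(L)=\frac12+O(1/L)$ give
$$|G_1|=|D_-(e^{2i\eta})|\left|\frac{e^{\rho(e^{2i\eta})}-e^{i\eta}}{1-e^{i\eta}}\right|\le C\big(|\eta|+L^{-1}\big)e^{-c\eta^2\ln L}.$$
The integral of this bound is $O(1/\ln L)$. ∎

Summing (i) over the sectors and applying Chernoff's bound gives, for any superposition,
$$\mathbb P\big(|\mathcal N(L)-L|\ge y\big)\le2\exp\big[-c\min\big(y,\;y^2/S(L)\big)\big].\tag{13}$$

*Proof of Theorem 1.* Put $\sigma=\sqrt{V_k}$, which tends to infinity by Eq. (9). Let $X=\sum_jX_j$ be the count in $(0,k]$ minus the count in $(-k,0]$, split by sector.

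*Step 1: $X/\sigma\Rightarrow Z$.* The $X_j$ are independent and symmetric, with variances $u_j=v_{\beta_j}(\mu_jk)$. Part (i) of the Lemma and Cauchy's estimate bound the fourth cumulant of a count by $C\Sigma_\beta^2$. Hence $\mathbb EX_j^4\le C(u_j+u_j^2)$, and Taylor's formula gives
$$\big|\mathbb Ee^{i\tau X_j/\sigma}-e^{-\tau^2u_j/2\sigma^2}\big|\le C\tau^4(u_j+u_j^2)/\sigma^4 .$$
Fix $\varepsilon>0$. Over the sectors with $u_j\le\varepsilon\sigma^2$, these errors add up to at most $C\tau^4(\sigma^{-2}+\varepsilon)$.

At most $1/\varepsilon$ sectors remain, and for them $\mu_jk\to\infty$. Each of them satisfies $X_j/\sqrt{u_j}\Rightarrow Z$:

- For $\beta=2$ this is (F3).
- For $\beta=1$, (F2) shows that the sum of two independent copies of $X_j$ is twice the $\beta=2$ variable, up to a bounded error. The square of the normalized characteristic function therefore tends to $e^{-\tau^2}$ locally uniformly, and continuity fixes the square root.
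- For $\beta=4$, (F2) shows that $2X_j$ is a $\beta=1$ variable, up to a bounded error.

Multiplying the characteristic functions and letting $\varepsilon\to0$ completes this step.

*Step 2: from counts to ratios.* Label the levels so that $e_0\le0<e_1$. Let $n(x)=\max\{n:e_n\le x\}$ and $Y(x)=n(x)-x$. Then
$$Y(0)=0,\qquad e_n=n-Y(e_n),\qquad X=Y(k)+Y(-k).$$

Put $h=\sigma^{7/6}$ and $\delta=\sigma^{5/6}$. For each $x_0\in\{-k,0,k\}$, place a grid of mesh at most $\delta$, with $O(h/\delta)$ points, on $[x_0-h,x_0+h]$. By Eq. (9) and Chebyshev's inequality,
$$|Y(\pm k)|\le h/2\quad\text{and}\quad|Y(x)-Y(x_0)|\le\delta\ \text{ at all grid points},$$
except with probability $O(\sigma^2/h^2+h^2/\delta^3)=O(\sigma^{-1/6})$. Since $n(x)$ is monotone, $|Y(x)-Y(x_0)|\le2\delta$ then holds throughout each of the three intervals.

On this event, every level $e_n\in(0,\delta]$ has $1\le n\le3\delta$. For large $\sigma$ we have $n(\pm k-h)<n\pm k\le n(\pm k+h)$, so $e_{n\pm k}$ lies within $h$ of $\pm k$. Therefore $s_\pm=k\mp Y(\pm k)+O(\delta)$. Using $\sigma^2\le Ck$, we obtain for all these levels
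$$\frac k\sigma\ln r=-\frac X\sigma+O\Big(\frac\delta\sigma+\frac{h^2}{k\sigma}\Big)=-\frac X\sigma+O(\sigma^{-1/6}).$$

Apply Eq. (6) with $\ell=\delta$, and note that $\mathbb E(\mathcal N(\delta)/\delta-1)^2\le C/\delta$. For bounded Lipschitz $f$ this gives $\langle f(k\ln r/\sigma)\rangle=\mathbb Ef(-X/\sigma)+o(1)$, which proves the Gaussian limit.

Finally, $\alpha^*_k\sim4k^2/(3V_k)\to\infty$. Comparison with Eq. (5) gives the last assertion of the theorem. ∎

*Proof of Theorem 2.* We first show that $\Delta_k=\langle(s_+-k)^2\rangle$ satisfies
$$\Delta_k=S(k)-\tfrac16+O\big((\ln k)^{-3/10}\big).\tag{14}$$
For one sector this is the relation discussed in [13,14]. Here it is needed for superpositions.

Exactly $(\mathcal N(L)-k)_+$ levels satisfy $0<e_n<e_{n+k}\le L$. Taking expectations gives $\langle(L-s_+)_+\rangle=\mathbb E(\mathcal N(L)-k)_+$. Since $\langle s_+\rangle=k$ and $\mathbb E\mathcal N(L)=L$, it follows that
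$$\langle|s_+-L|\rangle=\mathbb E|\mathcal N(L)-k|.\tag{15}$$

Write $L=k+u$ and $Q(u)=\mathbb E|\mathcal N(L)-k|-|u|$. By Eq. (15), $Q(u)$ equals $2\langle(s_+-L)_+\rangle$ for $u\ge0$ and $2\langle(L-s_+)_+\rangle$ for $u\le0$. Hence
$$\Delta_k=\int_{-k}^\infty Q(u)\,du .$$

Let $S=S(k)$, which is of order $\ln k$, and let $U=S^{3/5}$. For $|u|\ge U$ we have $S(L)\le C|u|^{5/3}$, so Eq. (13) gives
$$Q(u)\le2\,\mathbb E\big(|\mathcal N(L)-L|-|u|\big)_+\le Ce^{-c|u|^{1/3}}.\tag{16}$$
This range contributes negligibly to $\Delta_k$.

For $|u|\le U$, use the identity $|n|=\frac1{2\pi}\int_{-\pi}^\pi\frac{1-\cos n\omega}{1-\cos\omega}\,d\omega$, valid for integers $n$. With $\phi(\omega)=\mathbb Ee^{i\omega(\mathcal N(L)-L)}$, it gives
$$Q(u)+|u|=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{1-\operatorname{Re}[e^{i\omega u}\phi(\omega)]}{1-\cos\omega}\,d\omega .$$
For $|\omega|\le t_0$, part (ii) of the Lemma and Eq. (7) yield
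$$|\phi(\omega)-e^{-S\omega^2/2}|\le C\big(S^{1/10}|\omega|^3+\omega^2U/k\big)e^{-S\omega^2/4}.$$
For $|\omega|>t_0$, apply part (iii) to any one sector. Replacing $\phi$ by $e^{-S\omega^2/2}$ therefore changes the integral by $O(S^{-9/10})$.

Now write $1/(1-\cos\omega)=2/\omega^2+q(\omega)$. Then $q=\frac16+O(\omega^2)$ and
$$\int_{-\pi}^\pi q\,d\omega=\frac4\pi=\int_{|\omega|>\pi}\frac2{\omega^2}\,d\omega .$$
Together with $|x|=\frac1\pi\int_{\mathbb R}(1-\cos\omega x)\,\omega^{-2}d\omega$, this gives
$$Q(u)=\mathbb E|u+\sqrt S\,Z|-|u|-\frac16\,\frac{e^{-u^2/2S}}{\sqrt{2\pi S}}+O(S^{-9/10}).$$
Integration over $|u|\le U$ proves Eq. (14).

Since $s_++s_-$ is a spacing of order $2k$,
$$\langle(s_+-s_-)^2\rangle=4\Delta_k-\Delta_{2k}=V_k-\tfrac12+O\big((\ln k)^{-3/10}\big).$$
By reflection symmetry, $2(\langle r\rangle-1)=\langle r+1/r-2\rangle=\langle(s_+-s_-)^2/(s_+s_-)\rangle$.

When $|s_\pm-k|\le\sqrt k$, the denominator is $k^2[1+O(k^{-1/2})]$. By Eq. (16), the complementary event has probability at most $Ce^{-ck^{1/6}}$, and $\langle s_\pm^4\rangle\le Ck^4$. For $k\ge5$, the six-point function is bounded near the origin by (F4), so $\mathbb P^0(s_\pm\le\varepsilon)\le C\varepsilon^5$ and $\langle s_\pm^{-4}\rangle\le C$. The Cauchy–Schwarz inequality shows that the complementary event contributes negligibly to both averages. Equation (11) follows. ∎

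These theorems show that neither proposed rule survives at large order. For one sector,
$$\alpha_k^*\sim\frac{2\pi^2\beta}{9}\,\frac{k^2}{\ln k}.$$
The index (3) is too large by a factor that diverges. With that index, $\operatorname{dist}(P^k,P_\alpha)\to1/2$, the largest value possible for two continuous laws with the same median.

For $M=k$ equal sectors of class $\beta$, we have $V_k=k\,v_\beta(1)$. Thus $\alpha^*_k/k\to4/[3v_\beta(1)]$, which is approximately $1.11$, $1.39$ and $1.81$ for $\beta=1,2,4$. Equation (4) would require the limit $1$.

Table I indicates why the old rules fit well at low order. Its entries are evaluations of closed formulas. Our theorems are asymptotic and give no numerical error bound at these values of $k$.

**Table I.** Proposed and corrected indices for GOE sectors.

| $k$ | 2 | 3 | 4 | 6 | 8 | 10 | 20 |
|---|---|---|---|---|---|---|---|
| One sector, Eq. (3) | 4 | 8 | 13 | 26 | 43 | 64 | 229 |
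| One sector, Eq. (10) | 3.9 | 8.0 | 13.1 | 26.1 | 42.9 | 63.0 | 211.9 |
| $k$ equal sectors, Eq. (4) | 2 | 3 | 4 | 6 | 8 | 10 | 20 |
| $k$ equal sectors, Eq. (10) | 1.9 | 3.0 | 4.1 | 6.3 | 8.5 | 10.7 | 21.8 |

Equation (10) also depends on the weights. Take four GOE sectors at $k=4$, and let one weight fall from $1/4$ to zero while the others stay equal. The index then moves from $4.1$ to about $5.0$. Thus unequal proportions shift the index even at infinite dimension. This offers an explanation of the deviations that [7] attributed to finite size.

The mean ratio gives a way of counting sectors that is free of this dependence. By Eqs. (7) and (11), for all fixed weights,
$$\lim_{k\to\infty}(A_{2k}-A_k)=\frac{6\ln2}{\pi^2}\sum_{j=1}^M\frac1{\beta_j}.\tag{17}$$
For GOE sectors the sum equals $M$.

We now turn to the tail, which gives a second counting rule at finite $k$. Define
$$\alpha_k=k-1+b_k,\qquad b_k=\min_{n_1+\dots+n_M=k+1}\ \sum_j\beta_j\binom{n_j}{2}.\tag{18}$$
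The minimum is over integers $n_j\ge0$, with $n_j\le d_j$ in model 2.

**Theorem 3 (exact tail).** *Fix $k\ge1$ and the ensemble. The following hold for all sufficiently small $\varepsilon>0$.*

*(a) In model 2, for every $1\le n\le\sum_jd_j-2k$,*
$$c\,\varepsilon^{\alpha_k+1}\le\mathbb P(r_n^{(k)}\le\varepsilon)\le C\varepsilon^{\alpha_k+1}.$$

*(b) In model 3,*
$$c\,\varepsilon^{\alpha_k+1}\le\mathbb P^0(r\le\varepsilon)\le C\,[\varepsilon\ln(1/\varepsilon)]^{\alpha_k+1}.$$

*Proof.* (a) The density of $H$ lies between $c\,e^{-C\operatorname{tr}H^2}$ and $Ce^{-c\operatorname{tr}H^2}$. After integrating out the eigenvectors, the density of the ordered levels lies between two expressions of the form
$$\text{const}\cdot e^{-\kappa|e|^2}\sum\ \prod_j\ \prod_{i<l\text{ in block }j}|e_i-e_l|^{\beta_j},\qquad\kappa>0.$$
The sum runs over the assignments of levels to blocks.

Let $s=e_{n+k}-e_n\le2|e|$. If $r_n^{(k)}\le\varepsilon$, the $k+1$ levels $e_{n+k},\dots,e_{n+2k}$ lie within $\varepsilon s$ of each other. The density is then at most $C\varepsilon^{b_k}e^{-\kappa|e|^2/2}$. Integration over the upper $k$ of these levels gives a factor at most $(\varepsilon s)^k$, and the remaining integral converges. This proves the upper bound.

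For the lower bound, confine the $k$ gaps of this cluster to $[\varepsilon/4k,\varepsilon/2k]$. Confine $e_i$ to $[i,i+\frac14]$ for $i\le n+k$ and for $i>n+2k$. This region has volume $c\varepsilon^k$, and $r_n^{(k)}\le\varepsilon$ on it. An assignment that attains the minimum in Eq. (18) contributes at least $c\varepsilon^{b_k}$ to the density.

(b) The correlation function $R_n$ of the superposition is a sum, over assignments of the points to sectors, of products of sector correlation functions. By (F4) and scaling,
$$I(\varepsilon)=\frac1{k!}\int_{[0,\varepsilon]^k}R_{k+1}(0,y)\,dy$$
lies between $c\varepsilon^{k+b_k}$ and $C\varepsilon^{k+b_k}$. It is the mean number of $k$-subsets of levels in $(0,\varepsilon]$, given a level at $0$. Hence $\mathbb P^0(s_+\le\varepsilon)\le I(\varepsilon)$.

By Eqs. (15) and (13), for large $L$,
$$\mathbb P^0(s_->L+1)\le\langle(s_--L)_+\rangle=\mathbb E(k-\mathcal N(L))_+\le Ce^{-cL}.$$
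Thus $\mathbb P^0(r\le\varepsilon)\le I(\varepsilon(L+1))+Ce^{-cL}$. Taking $L$ to be a large multiple of $\ln(1/\varepsilon)$ gives the upper bound.

For the lower bound, consider the event that $(0,\varepsilon]$ contains exactly $k$ levels and $[-\delta,0)$ contains none. By Bonferroni's inequality, its probability is at least
$$I(\varepsilon)-\frac1{k!}\int_{[0,\varepsilon]^k}\int_{-\delta}^{\varepsilon}R_{k+2}(0,y,x)\,dx\,dy\ \ge\ [c-C(\delta+\varepsilon)]\,\varepsilon^{k+b_k}.$$
Here we used (F4) and bounded the factors containing $x$ by one. Fix $\delta$ small. On this event $r\le\varepsilon/\delta$, and rescaling $\varepsilon$ finishes the proof. ∎

For $M=1$, Eq. (18) reduces to Eq. (3), in agreement with [9]. For $M$ sectors of class $\beta$, write $k+1=\ell M+p$ with $0\le p<M$. The minimum is attained by spreading the levels evenly. When the constraints $n_j\le d_j$ are inactive, this gives
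$$\alpha_k=k-1+\beta\left[M\binom \ell2+p\,\ell\right].\tag{19}$$
At $k=M$ this is Eq. (4). Theorem 3 therefore derives the values $M$, $M+1$ and $M+3$ of [6,7,12] as tail exponents, for unequal as well as equal blocks.

In general, $b_k=0$ exactly when the $k+1$ levels can come from different sectors. Hence *$M$ is the smallest $k$ for which $\alpha_k$ exceeds the Poisson value $k-1$.* This rule holds for any sizes and any mixture of classes. By part (a), it also holds for the correlated spin blocks of a finite embedded ensemble, after an arbitrarily weak GOE perturbation.

Our last result shows that Theorem 3(a) can fail without that perturbation. The mechanism is tunneling between condensates. Tunneling doublets in embedded ensembles with $N=2$ were studied in [22].

**Theorem 4 (embedded ensembles).** *Consider BEGOE(1+2) with $m\ge3$ bosons in $N$ states, of dimension $d$, with any $h(1)$ and any $\lambda\ne0$. Let $1\le k\le N-1$ and*
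$$W=N(N-1)(N^2+5N+2)/8 .$$
*Among any $m$ consecutive indices in $\{1,\dots,d-2k\}$ there is an $n$ such that, for small $\varepsilon$,*
$$\mathbb P(r_n^{(k)}\le\varepsilon)\ge c\,\varepsilon^{\,k+W/m}.\tag{20}$$
*The tail predicted by Eq. (3) is therefore wrong whenever $m>2W/[k(k+1)]$.*

*Proof.* The diagonal two-body operators are $n_in_j$ with $i<j$, and $n_i(n_i-1)$. At fixed $m$, their span contains every $n_i$, and hence $h(1)$ and the identity. So $H$ is a combination of two-body operators whose coefficients have a positive continuous joint density. It suffices to find a bounded set of coefficients, of volume at least $c\varepsilon^{k+W/m}$, on which $r_n^{(k)}\le C\varepsilon$.

*Step 1: a degenerate reference point.* Let $\Pi$ project onto the $k+1$ condensate states, those with $n_i=m$ for some $i\le k+1$. Put $\Pi'=1-\Pi$ and
$$H_0=\sum_{i<j}J_{ij}n_in_j+\sum_{i>k+1}J_{ii}\,n_i(n_i-1).$$
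The condensates have energy zero. The energy of every other basis state is a nonzero linear form in $J$ with nonnegative coefficients.

Two distinct states have proportional forms only if both occupy exactly the same two orbitals. At most $m-1$ states do so for a given pair. Move $J$ along a generic path from all entries positive to all entries negative. The number $\nu$ of negative levels goes from $0$ to $d-k-1$ in steps of size at most $m-1$. We may therefore fix $J$ so that $\Pi'H_0\Pi'$ is invertible on the range of $\Pi'$, and $n=\nu+1-k$ is among the prescribed indices.

*Step 2: small off-diagonal terms.* Each off-diagonal operator $T_a=b_i^\dagger b_j^\dagger b_pb_q+\text{h.c.}$ changes the occupation numbers by $\pm\Delta n$. Let $w_a=\max_i\Delta n_i-\min_i\Delta n_i$. The possibilities are:

| Nonzero entries of $\Delta n$ | $(1,-1)$ | $(2,-2)$ | $(2,-1,-1)$ | $(1,1,-1,-1)$ |
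|---|---|---|---|---|
| Number of operators | $N\binom N2$ | $\binom N2$ | $N\binom{N-1}2$ | $3\binom N4$ |
| $w_a$ | 2 | 4 | 3 | 2 |

Summation gives $\sum_aw_a=2W$. Put $\eta=\varepsilon^{1/(2m)}$, fix a small $\delta>0$, and consider
$$H=H_0+B+\sum_{i\le k+1}x_i\frac{n_i(n_i-1)}{m(m-1)}+\sum_ag_aT_a,\qquad|x_i|\le\delta,\quad|g_a|\le\delta\eta^{w_a}.$$
Here $B$ has the same form as $H_0$, with coefficients in $[-\delta,\delta]$. Define the Schur complement
$$K=\Pi H\Pi-\Pi H\Pi'(\Pi'H\Pi')^{-1}\Pi'H\Pi .$$

To bound its off-diagonal entries we use exponential weights, as in [23]. For distinct $i,j\le k+1$, let $\Lambda=\eta^{\,n_i-n_j}$. By the choice of $w_a$, the matrix $\Lambda H\Lambda^{-1}$ is within $C\delta$ of $H_0$. Its Schur complement $\Lambda K\Lambda^{-1}$ is therefore bounded. The $(j,i)$ entry of this matrix is $\eta^{-2m}K_{ji}$, so $|K_{ji}|\le C\varepsilon$.

*Step 3: tuning the diagonal.* The block $\Pi H\Pi'$ is $O(\delta)$ and does not depend on $x$. Thus $K_{ii}=x_i+\theta_i$, where $\theta_i$ and its $x$-derivatives are $O(\delta^2)$. For each $B$ and $g$, the contraction principle gives a point $x^*=O(\delta^2)$ at which all $K_{ii}$ vanish. On the cube of side $\varepsilon$ around $x^*$, we have $\|K\|\le C\varepsilon$. The coefficients obtained in this way form a set $\mathcal A$ of volume
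$$c\,\varepsilon^{k+1}\eta^{2W}=c\,\varepsilon^{k+1+W/m}.$$

*Step 4: the ratio.* For $\xi$ in the range of $\Pi$, let $\zeta=\xi-(\Pi'H\Pi')^{-1}\Pi'H\xi$. Then $H\zeta=K\xi$ and $\|\zeta\|\ge\|\xi\|$. On $\mathcal A$, it follows that $H$ has at least $k+1$ levels in $[-C\varepsilon,C\varepsilon]$.

Since $\|H-H_0\|\le C\delta$, Weyl's inequality identifies these levels as $e_{\nu+1},\dots,e_{\nu+k+1}$ and gives $e_\nu\le-c$. Hence $r^{(k)}_n\le C'\varepsilon$.

Finally, add $3C\varepsilon l$ times the identity, for integers $0\le l\le1/\varepsilon$. This leaves the ratios unchanged. The translates of $\mathcal A$ are disjoint, because their values of $e_{\nu+1}$ differ. Their union is bounded and has volume at least $c\varepsilon^{k+W/m}$. ∎

One example in [7] has ten bosons with fictitious spin $1/2$ in four orbitals. Its sector of maximal spin $F=5$, of dimension 286, is BEGOE(1+2) with $N=4$ and $m=10$. Here $W=57$. At $k=3$, the proposed index $\alpha=8$ predicts a probability of order $\varepsilon^9$, whereas Eq. (20) gives at least $c\,\varepsilon^{8.7}$. The bound also holds when only the central 80% of the spectrum is kept. It concerns rare events, so it is compatible with the histograms of [7], but it rules out an exact identity.

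For fermions, a simpler argument applies at larger $k$. With $d_2=\binom N2$, EGOE(1+2) has $d_2(d_2+1)/2$ coefficients. Thus $H$ is within $\varepsilon$ of the operator $n_1$ with probability at least $c\,\varepsilon^{d_2(d_2+1)/2}$. If $k$ is smaller than both multiplicities of $n_1$, one ratio of order $k$ is then $O(\varepsilon)$. Equation (3) predicts the exponent $k(k+3)/2$, so it fails for such $k\ge d_2$. For six fermions in twelve states, this covers $66\le k\le461$.

## V. Conclusion

The distribution of higher order spacing ratios is governed by two indices. The tail index, Eq. (18), contains both previously proposed rules as special cases. The peak index, Eq. (10), describes the distribution at large order for any number, sizes and classes of sectors. The two nearly coincide in the low order cases of Table I and separate as $k$ grows. The tail index and the mean ratio, through Eq. (17), both count GOE sectors without knowledge of their sizes.

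Theorems 1, 2 and 3(b) concern the bulk random matrix limit. We have not proved that two-body embedded ensembles reach this limit, so applying these theorems to them rests on the usual universality hypothesis. Theorems 3(a) and 4 need no such hypothesis. They show that the tail exponents are exact for weakly perturbed embedded ensembles and can fail for unperturbed ones. The exact exponents of the unperturbed ensembles, and error bounds for Eq. (10) at small $k$, remain open.
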